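\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathbb M}
\newcommand{\p}{\partial}
\newcommand{\rd}{\mathrm d}
\newcommand{\bx}{\bar x}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jump}[1]{\llbracket#1\rrbracket}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Entropy waves without the Taylor sign condition]{Nonlinear stability of entropy waves without the Taylor sign condition}
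\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q31, 35R35, 35B35, 76N10}
\keywords{compressible Euler, contact discontinuity, entropy wave, Taylor sign condition}

\begin{abstract}
We study entropy waves of the full compressible Euler equations in dimension $d\ge2$. Wang, Zhang and Zhao proved a priori estimates for these waves in $H^\kappa$, for $d=3$ and integers $\kappa\geq4$, under the Taylor sign condition. We show that no sign condition is needed. The a priori estimates hold in $H^s$ for every $s>d/2+1$ that is not a half-integer, and they fail at the half-integers. Sobolev norms stay bounded as long as the Lipschitz norm does. Entropy waves are unique, and depend in a Lipschitz way on their data, already in the Lipschitz class. On the other hand, local existence is false. After a generic smooth perturbation that preserves the Taylor sign and the initial compatibility conditions of all orders, the data launch no entropy wave on any time interval.
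\end{abstract}

\maketitle

\section{Introduction}

\subsection{Presentation of the problem}

This article concerns the Euler equations
\[
\begin{cases}
\p_t\rho+\dv(\rho u)=0,\\
\p_t(\rho u)+\dv(\rho u\otimes u)+\nabla p=0,\\
\p_t\big(\tfrac12\rho|u|^2+\rho e\big)+\dv\big((\tfrac12\rho|u|^2+\rho e+p)u\big)=0
\end{cases}
\]
for a polytropic gas, $p=A\rho^\gamma\mathrm e^S=(\gamma-1)\rho e$, where $A>0$ and $\gamma>1$. The gas fills the slab $\Omega=\T^{d-1}\times(-1,1)$, $d\geq2$. An interface $\Gamma_f=\{x_d=f(t,\bx)\}$, with normal $N=(-\nabla f,1)$, divides the slab into $\Omega^\pm=\{x_d\gtrless f\}$. We write $\jump\varphi=\varphi^+-\varphi^-$ and $D_t=\p_t+u\cdot\nabla$.

Across a contact discontinuity the pressure and the normal velocity are continuous. It is a vortex sheet if the tangential velocity jumps, and an \emph{entropy wave} if only the density and the entropy jump. An entropy wave therefore solves
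\begin{equation}\label{euler}
D_tp+\gamma p\dv u=0,\qquad \rho D_tu+\nabla p=0,\qquad D_tS=0\qquad\text{in }\Omega^\pm,
\end{equation}
with the boundary conditions
\begin{equation}\label{bc}
\jump u=0,\quad\jump p=0,\quad\p_tf=u\cdot N\quad\text{on }\Gamma_f,\qquad u_d=0\quad\text{on }\{x_d=\pm1\}.
\end{equation}
We call it \emph{piecewise smooth} on $[0,T]$ if $f$ is smooth, $|f|<1$, $p>0$, and $(u,p,S)$ is smooth up to the boundary on each side of the interface in space-time. The jump $\jump\rho$ may vanish at some points.

Our purpose is to show that solutions of \eqref{euler}--\eqref{bc} are stable whether or not the Taylor sign condition
\begin{equation}\label{taylor}
\jump{\nabla_Np}>0
\end{equation}
holds, and that the true obstruction to well-posedness lies in existence. The theorems are stated in Section \ref{sec:main}.

\subsection{History and related works}

Multi-dimensional shocks were treated by Majda \cite{Ma}, rarefaction waves by Alinhac \cite{Al}, and supersonic vortex sheets in the plane by Coulombel and Secchi \cite{CoSe}. The corresponding question for entropy waves was raised by Chen and Wang \cite{CW}. Waves with constant velocity and pressure are known to be stable among vanishing dissipation limits, by Kang, Vasseur and Wang \cite{KVW} and by Faile, Lacroix-Violet and Vasseur \cite{FLV}.

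The closest work is that of Wang, Zhang and Zhao \cite{WZZ}, which contains, to our knowledge, the best available result for general entropy waves. For $d=3$ and integers $\kappa\geq4$, they obtained short-time a priori estimates in $H^\kappa$ under \eqref{taylor}. They also observed that the pressure must be constant along an interface on which $\jump\rho\ne0$, and that a violation of this constraint can create a vortex sheet. They did not prove existence or uniqueness. We go beyond their theorem as follows.

\begin{itemize}
\item We remove \eqref{taylor}, with no nondegeneracy condition in its place. In \cite{WZZ} the interface equations obtained from the two sides are added with the weights $\rho^\pm$. Since $\nabla p/\rho$ is continuous, the leading Dirichlet--Neumann terms cancel if they are added with equal weights. This suggests that the sign is irrelevant. Our proof uses a different mechanism: the velocity satisfies a div-curl system across the interface.

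\item We reach all real $s>d/2+1$, the classical range for flows without an interface, except for the half-integers, where the estimate is false. For $d=3$ this lowers the threshold from $4$ to anything above $5/2$. We also prove an estimate on arbitrary time intervals that is linear in the Sobolev norm.

\item We prove uniqueness and Lipschitz dependence on the data.

\item Every analytic motion of the interface is realized by an entropy wave, so the Taylor coefficient can be negative or change sign. Nevertheless, existence fails for generic compatible data, even under \eqref{taylor}.
\end{itemize}

There is no conflict with the Rayleigh--Taylor instability \cite{GT}, whose growing modes carry a jump of the tangential velocity. We make no claim about solutions with such a jump, or about $s\le d/2+1$. As in \cite{WZZ}, our Sobolev bounds are a priori estimates for piecewise smooth solutions.

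Several ingredients are borrowed. Estimating time derivatives first and recovering spatial ones by ellipticity is classical \cite{Sc}, and is the scheme of \cite{WZZ}. Piecewise Sobolev bounds for a continuous velocity field were proved for vortex patches, with integer indices, by Coutand and Shkoller \cite{CS2}. The control of a flow map by its curl appears in \cite{CS1}, and Lagrangian uniqueness proofs for discontinuous densities in \cite{DM}. Compatibility conditions at half-integer regularity are known to be exceptional \cite{LM}; see \cite{LZ} for a compressible liquid with a free surface.

Sections \ref{sec:prelim} and \ref{sec:main} set up the problem and state the results. The a priori estimates occupy Sections \ref{sec:basic}--\ref{sec:full}, stability Section \ref{sec:stab}, and existence Section \ref{sec:exist}. Two linear estimates are proved in the appendices.

\section{Preliminaries}\label{sec:prelim}

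\subsection{Notations}

Set $h=\gamma^{-1}\log p$ and $U=(u,h,S)$, and let
\[
m=m(h,S)=\frac{\rho}{\gamma p}=\gamma^{-1}A^{-1/\gamma}\mathrm e^{(1-\gamma)h-S/\gamma}.
\]
We write $\omega=\curl u$ for the matrix $(\p_iu_j-\p_ju_i)$, and $X(t,\cdot)$ for the flow of $u$. The letter $K$ denotes an upper bound for
\[
\cK(t)=\sum_\pm\norm U_{W^{1,\infty}(\Omega^\pm)}+\norm f_{W^{1,\infty}}+(1-\norm f_{L^\infty})^{-1}.
\]
All constants may depend on $d,\gamma,A$ and the Sobolev indices. The symbols $\lesssim$ and $\approx$ also allow dependence on $K$.

We reflect the solution across the walls, with $u_d$ odd and the other components of $U$ even. It then lives on the torus $\M=\T^{d-1}\times(\R/4\mathbb Z)$. The hypersurfaces $x_d=f,\,1,\,2-f,\,3$ move with the flow and cut $\M$ into four \emph{regions}. The equations hold in each region, and $u,h$ are continuous on $\M$.

Derivatives of a piecewise smooth function $\varphi$ are taken region by region. Since the hypersurfaces move with the flow, $D_t\varphi$ is also the distributional material derivative. If $\varphi$ is continuous, then $\nabla\varphi$ is also the distributional gradient.

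\subsection{Piecewise Sobolev spaces}

Let $\norm\varphi_r=\sum_O\norm\varphi_{H^r(O)}$, where the sum is over the regions and $H^r(O)$ is defined by restriction. We use the following standard facts. The constants depend only on the Lipschitz character of the regions, hence on $K$.

\begin{enumerate}
\item[(S1)] Stein's operator $E$ extends functions from a region to $\M$. It is bounded on $W^{l,q}$ for all integers $l\ge0$ and $1\le q\le\infty$, and on $H^r$ for $r\geq0$ \cite{St}.
\item[(S2)] If $|\sigma|<\frac12$, multiplication by $\mathbf 1_O$ is bounded on $H^\sigma(\M)$ \cite{Tr}. Hence $\norm\varphi_\sigma\approx\norm\varphi_{H^\sigma(\M)}$, and piecewise Lipschitz functions are multipliers for this norm.
\item[(S3)] $\norm\varphi_{r+1}\approx\norm\varphi_r+\norm{\nabla\varphi}_r$ for $r>-\frac12$ \cite{SY}.
\item[(S4)] If $r>d/2$, $a,b\geq0$ and $a+b<r+\frac12$, then $\norm{\varphi\psi}_{r-a-b}\lesssim\norm\varphi_{r-a}\norm\psi_{r-b}$. Also $\norm{g(\varphi)}_r\le C(K,\norm\varphi_r)$ for smooth $g$. These follow from the same estimates on $\M$.
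\end{enumerate}

For estimates that are linear in the top norm we use the following bookkeeping. Fix an integer $k\geq2$ and a number $\Lambda\geq1$, and put $\pi_n=2(k-1)/n$, with $\pi_0=\infty$. We say that $\varphi$ has \emph{weight} $w\in\{0,\dots,k-1\}$ with respect to $\Lambda$ if, in each region,
\[
\norm\varphi_{W^{l,\pi_{l+w}}}\lesssim\Lambda^{(l+w)/(k-1)}\qquad(0\le l\le k-1-w).
\]
A derivative raises the weight by one, and weights add under multiplication by H\"older's inequality, as long as the result is at most $k-1$. The operator $E$ preserves weights, and smooth nonlinear functions preserve weight $0$. By the Gagliardo--Nirenberg inequality, $\varphi$ has weight $0$ if $\norm\varphi_{L^\infty}\lesssim1$ and $\norm\varphi_{k-1}\lesssim\Lambda$. A function of any weight satisfies $\norm\varphi_0\lesssim\Lambda$.

\subsection{Regularizing coordinates}

For a given index $s$, put $\Lambda_f=1+\norm f_{H^{s-1/2}(\T^{d-1})}$. Traces on $\Gamma_f$ are regarded as functions of $\bx$.

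\begin{lem}\label{lem:coord}
There is a smooth function $\nu$ on $\overline\Omega$, equal to $\nabla f$ on $\Gamma_f$, with the following properties.
\begin{enumerate}
\item If $s>d/2+1$, then $\norm\nu_{H^{s-1}(\Omega)}\le C(K,\Lambda_f)$ and $\norm{\varphi^+|_{\Gamma_f}}_{H^{s-1/2}}\le C(K,\Lambda_f)\norm\varphi_s$.
\item If $s=k\geq2$ is an integer, then $\nu$ has weight $0$ with respect to $\Lambda_f$. If $\varphi$ and $\nabla\varphi$ have weight $0$ with respect to $\Lambda\geq\Lambda_f$, then $\norm{\varphi^+|_{\Gamma_f}}_{H^{k-1/2}}\lesssim\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the regularizing diffeomorphism of Lannes \cite{La}. Take $\vartheta\in C_c^\infty(\R^{d-1})$ with $\vartheta\ge0$ and $\int\vartheta=1$, and set
\[
\tilde f(y)=\int f(\bar y-\delta y_dz)\vartheta(z)\,\rd z,\qquad\Phi(y)=(\bar y,\,y_d+\tilde f(y)).
\]
For $\delta=\delta(K)$ small, $|\p_d\tilde f|\le\frac12$. So $\Phi$ is a bi-Lipschitz diffeomorphism of $\T^{d-1}\times\R$ that maps $\{y_d=0\}$ onto $\Gamma_f$. On bounded strips, $\norm{\tilde f}_{H^s}\lesssim\Lambda_f$. The chain rule reads
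\[
\nabla(\varphi\circ\Phi)=(\nabla\Phi)^\top(\nabla\varphi\circ\Phi),\qquad
\nabla(\varphi\circ\Phi^{-1})=\big((\nabla\Phi)^{-\top}\nabla\varphi\big)\circ\Phi^{-1}.
\]
Bi-Lipschitz maps preserve $H^r$ for $0\le r\le1$. In case (1), induction and (S4) then show that composition with $\Phi^{\pm1}$ is bounded on $H^r$ for $0\le r\le s$. In case (2), $\nabla\Phi$ and $(\nabla\Phi)^{-1}$ have weight $0$ with respect to $\Lambda_f$. Iterating the chain rule and using H\"older's inequality shows that composition with $\Phi^{\pm1}$ preserves weight $0$. Now take $\nu=(\nabla_{\bar y}\tilde f)\circ\Phi^{-1}$, and apply the flat trace theorem to $(E\varphi^+)\circ\Phi$.
\end{proof}

\section{Reformulation and main results}\label{sec:main}

\subsection{Evolution of the pressure, the vorticity and the entropy}

In terms of $U$, the system \eqref{euler} is
\begin{equation}\label{sys}
D_th+\dv u=0,\qquad mD_tu+\nabla h=0,\qquad D_tS=0.
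\end{equation}
For $n\geq1$, let $\cL_n$ be the class of finite sums of expressions
\begin{equation}\label{mono}
g(U)\,\p^{\alpha_1}U_{i_1}\cdots\p^{\alpha_l}U_{i_l},\qquad|\alpha_j|\geq1,\quad|\alpha_1|+\dots+|\alpha_l|=n,
\end{equation}
where $g$ is smooth on $\R^{d+2}$ and all derivatives are spatial. Let $\cQ_n\subset\cL_n$ consist of the sums in which every term has $l\geq2$; thus $\cQ_1=\{0\}$. Each argument below involves finitely many such expressions, and they do not depend on the solution.

We have $D_tU\in\cL_1$ and $[\p_i,D_t]=\p_iu\cdot\nabla$. Hence both $\p_i$ and $D_t$ map $\cL_n$ to $\cL_{n+1}$ and $\cQ_n$ to $\cQ_{n+1}$. Write $u^{(j)}=D_t^ju$ and $h^{(j)}=D_t^jh$; these lie in $\cL_j$ for $j\geq1$. Applying $D_t^j$ to \eqref{sys} gives
\begin{equation}\label{hier}
\dv u^{(j)}+h^{(j+1)}\in\cQ_{j+1},\qquad mu^{(j+1)}+\nabla h^{(j)}\in\cQ_{j+1}\qquad(j\geq0).
\end{equation}
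Since $\curl u^{(1)}=-\nabla(1/m)\wedge\nabla h\in\cQ_2$, we also have
\begin{equation}\label{curl}
D_t\omega\in\cQ_2,\qquad\curl u^{(j)}\in\cQ_{j+1}\qquad(j\geq1).
\end{equation}

\subsection{Compatibility conditions}

The vector field $D_t$ is tangent to each of the four hypersurfaces in space-time, and is the same from both sides. So for a piecewise smooth entropy wave,
\begin{equation}\label{compat}
u^{(j)}\text{ and }h^{(j)}\text{ are continuous on }\M\text{ for every }j\geq0.
\end{equation}
In particular, the compatibility conditions imposed in \cite{WZZ} follow from \eqref{bc}. On $\Gamma_f$ the vector $\jump{\nabla p}$ is normal, and the momentum equation gives
\begin{equation}\label{acc}
-\jump\rho\,u^{(1)}=\jump{\nabla p}=|N|^{-2}\jump{\nabla_Np}\,N.
\end{equation}

\subsection{Evolution of the velocity}

The next lemma is the key use of the continuity of the \emph{whole} velocity. Each component of $u^{(k)}$ solves a scalar wave system on $\M$, with no interface term.

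\begin{lem}\label{lem:wave}
Let $k\geq1$ and $1\le i\le d$. Define $\varphi=u_i^{(k)}$ and the vector field $W$ with components
\[
W_l=\p_iu_l^{(k-1)}-\delta_{il}\big(\dv u^{(k-1)}+h^{(k)}\big).
\]
Then $\varphi$ is continuous, the distributional divergence of $W$ on $\M$ is the bounded function $-\p_ih^{(k)}$, and
\begin{equation}\label{wave}
mD_t\varphi-\dv W\in\cQ_{k+1},\qquad D_tW-\nabla\varphi\in\cQ_{k+1}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{compat}, the first derivatives of $u^{(k-1)}$ and $h^{(k)}$ are their distributional derivatives. Hence $\dv W=-\p_ih^{(k)}$ in distributions, and the first relation in \eqref{wave} is \eqref{hier} with $j=k$. Next, $W_l-\p_iu_l^{(k-1)}\in\cQ_k$ by \eqref{hier}, so $D_tW_l-\p_iu_l^{(k)}\in\cQ_{k+1}$. By \eqref{curl} we may replace $\p_iu_l^{(k)}$ with $\p_lu_i^{(k)}=\p_l\varphi$.
\end{proof}

\subsection{Main results}

Define the energy
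\[
\cE_s(t)=1+\norm U_s+\norm f_{H^{s-1/2}(\T^{d-1})}.
\]
For $s>d/2+1$, a bound on $U$ in this norm includes upper and lower bounds for $p$ and $\rho$.

\begin{thm}[A priori estimates]\label{thm:apriori}
Consider a piecewise smooth entropy wave on $[0,T]$.
\begin{enumerate}
\item Let $s>d/2+1$ and $s\notin\frac12+\mathbb Z$. Suppose that $\cE_s(0)\le M_0$ and $|f(0,\cdot)|\le1-c_0$, where $c_0>0$. There are $T_0,C_1>0$, depending only on $M_0$ and $c_0$, such that
\[
\cE_s(t)\le C_1,\qquad|f(t,\cdot)|\le1-\tfrac{c_0}2\qquad\text{for }0\le t\le\min(T,T_0).
\]
\item Let $k\geq2$ be an integer, and suppose that $\cK\le K$ on $[0,T]$. Then, with $C=C(K)$,
\[
\cE_k(t)\le C\mathrm e^{Ct}\cE_k(0)\qquad\text{for }0\le t\le T.
\]
\item Statement (1) is false for every half-integer $s>d/2+1$.
\end{enumerate}
\end{thm}

The energy of \cite{WZZ} contains one more derivative of the acoustic variables. This too is propagated without \eqref{taylor}.

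\begin{cor}\label{cor:WZZ}
Let $\kappa>d/2+1$ be an integer. Theorem \ref{thm:apriori}(1) holds with $\cE_s$ replaced by
\[
\cE^\sharp_\kappa=\cE_\kappa+\sum_{j=1}^{\kappa+1}\norm{(u^{(j)},h^{(j)})}_{\kappa+1-j}.
\]
If moreover $|\jump{\nabla_Np}|\geq c_0$ at $t=0$, then $T_0$ and $C_1$ can be chosen so that also $|\jump{\nabla_Np}|\geq c_0/2$ and $\norm f_{H^{\kappa+1/2}}\le C_1$.
\end{cor}

\begin{rem}
Given upper and lower bounds on $p$ and $\rho$, the energy of \cite{WZZ} controls $\cE_\kappa^\sharp$. This follows from (S4) and, for the term $\norm{u^{(1)}}_\kappa$, from \eqref{hier}, \eqref{curl} and Lemma \ref{lem:ell}. Conversely, $\cE^\sharp_\kappa+\norm f_{H^\kappa}$ controls their energy, because $D_tf=u_d|_{\Gamma_f}$. Thus the corollary recovers their bound, allows either sign of $\jump{\nabla_Np}$, and gains half a derivative on the interface.
\end{rem}

For uniqueness we use a larger class. Let $f_0$ be Lipschitz with $|f_0|<1$, and let $S_0$ be Lipschitz on each side of $\Gamma_{f_0}$. A \emph{Lipschitz entropy wave} is a pair $(u,h)$, Lipschitz on $[0,T]\times\overline\Omega$ with $u_d=0$ on the walls, which solves \eqref{sys} almost everywhere with $S(t,X(t,x))=S_0(x)$. Its \emph{size} is $\norm{(u,h)}_{W^{1,\infty}([0,T]\times\Omega)}+\cK(0)$. Set
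\[
\eta_0(y)=\big(\bar y,\,y_d+(1-|y_d|)f_0(\bar y)\big),\qquad\eta(t,y)=X(t,\eta_0(y)).
\]
The interface at time $t$ is the image of $\{y_d=0\}$ under $\eta(t,\cdot)$. The distance between two waves is
\begin{align*}
\cD(t)={}&\norm{\eta-\eta'}_{H^1(\Omega)}+\norm{(u,h,\omega)\circ\eta-(u',h',\omega')\circ\eta'}_{L^2(\Omega)}\\
&+\sum_\pm\norm{S\circ\eta-S'\circ\eta'}_{H^1(\Omega\cap\{\pm y_d>0\})}.
\end{align*}
It controls the Eulerian $L^2$ distance of the velocities and of the pressures, and the $H^{1/2}$ distance of the parametrized interfaces.

\begin{thm}[Stability]\label{thm:stab}
Any two Lipschitz entropy waves of size at most $L$ on $[0,T]$ satisfy $\cD(t)\le C(L,T)\cD(0)$ for $0\le t\le T$. In particular, a Lipschitz entropy wave is determined by its initial data.
\end{thm}

\begin{thm}[Existence and nonexistence]\label{thm:exist}
\leavevmode
\begin{enumerate}
\item Let $f$ be real analytic near $\{0\}\times\T^{d-1}$ with $|f(0,\cdot)|<1$, and let $S^+\neq S^-$ be constants. For short times there is a piecewise smooth entropy wave with interface $\Gamma_f$ and entropy $S^\pm$ in $\Omega^\pm$. If $f=\p_tf=0$ at $t=0$, it can be chosen with $\jump{\nabla_Np}=-\jump\rho\,\p_t^2f$ at $t=0$.
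\item Let $(f_0,u_0,h_0,S_0)$ be piecewise smooth data, with $u_0,h_0$ continuous and $\jump{S_0}\neq0$ at some point of $\Gamma_{f_0}$. Let $\mathcal X$ be the Fr\'echet space of smooth functions on $\T^{d-1}\times\R$ supported in $\{f_0\le x_d\le1\}$. The set of $\psi\in\mathcal X$ for which the data $(f_0,u_0,h_0+\psi,S_0)$ launch a Lipschitz entropy wave on some time interval is meagre in $\mathcal X$.
\end{enumerate}
\end{thm}

Each $\psi\in\mathcal X$ vanishes to infinite order on the interface and the walls. So it changes neither the initial Taylor coefficient nor the initial compatibility conditions of any order. Apply (2) to the data of a wave from (1) that satisfies \eqref{taylor}. We obtain data, arbitrarily close to these in $C^\infty$, that are compatible to all orders and satisfy \eqref{taylor}, but launch no entropy wave.

\section{Basic energy estimates}\label{sec:basic}

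Parts (1) and (2) of Theorem \ref{thm:apriori} are proved together. Write $s=k+\sigma$ with $k\geq2$ an integer and $|\sigma|<\frac12$. We distinguish two cases.
\begin{itemize}
\item \emph{Case A:} $s>d/2+1$. Here $\cG(\Lambda)=C(K,\Lambda)\geq\Lambda$ is a sufficiently large nondecreasing function.
\item \emph{Case B:} $s=k$. Here $\cG(\Lambda)=C(K)\Lambda$ with a sufficiently large constant.
\end{itemize}
We assume that $T\le1$ and $\cK\le K$ on $[0,T]$, and put
\[
R(t)=\cG(\cE_s(0))+\int_0^t\cG(\cE_s(\tau))\,\rd\tau.
\]

\subsection{Lower order estimates}

\begin{lem}\label{lem:prod}
If $P\in\cL_n$ with $n\le k$, or $P\in\cQ_{k+1}$, then $\norm P_\sigma\le\cG(\cE_s)$.
\end{lem}

\begin{proof}
For each term \eqref{mono} of $P$, the numbers $w_j=|\alpha_j|-1$ have sum at most $k-1$. In Case A the factors are bounded in $\norm\cdot_{s-1-w_j}$. By (S4) with $r=s-1$, their product is bounded in $\norm\cdot_{s-1-(k-1)}=\norm\cdot_\sigma$. In Case B, $U$ and $\nabla U$ have weight $0$ with respect to $\cE_k$, so the term has weight $\sum w_j\le k-1$.
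\end{proof}

\begin{prop}\label{prop:low}
Let $0\le j\le k-1$, and let $Q\in\cQ_n$ with $n\le k$. Then
\[
\norm{(u^{(j)},h^{(j)})}_\sigma+\norm Q_{s-n}+\norm\omega_{s-1}+\norm S_s\lesssim R.
\]
\end{prop}

\begin{proof}
The flow maps are bi-Lipschitz, so composition with them is bounded on $H^r(\M)$ for $0\le r\le1$. By \eqref{sys}, the Jacobian of $X(t,\cdot)$ is $\exp(h(0,\cdot)-h(t,X(t,\cdot)))$, which is Lipschitz. By duality, composition is therefore bounded for $-1\le r\le0$ too. Integrating along trajectories and using (S2), we get
\[
\norm{\varphi(t)}_\sigma\lesssim\norm{\varphi(0)}_\sigma+\int_0^t\norm{D_t\varphi}_\sigma\,\rd\tau
\]
for piecewise smooth $\varphi$. We apply this to $u^{(j)}$ and $h^{(j)}$, to $\p^\alpha Q$ with $|\alpha|\le k-n$, to $\p^\alpha\omega$ with $|\alpha|\le k-1$, and to $\p^\alpha S$ with $|\alpha|\le k$. In each case Lemma \ref{lem:prod} bounds $D_t\varphi$. For the last two families this uses $D_t\p^\alpha\omega\in\cQ_{|\alpha|+2}$ and $D_t\p^\alpha S\in\cQ_{|\alpha|+1}$. The claim follows from (S3).
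\end{proof}

\subsection{Tangential energy of $(p,u)$}

\begin{prop}\label{prop:top}
We have $\norm{(u^{(k)},h^{(k)})}_\sigma\lesssim R$.
\end{prop}

\begin{proof}
For each $i$, apply Lemma \ref{lem:acoustic} to the pair $Z=(\varphi,W)$ of Lemma \ref{lem:wave}. We have $Z\in\cL_k$, while $Z\dv u$ and the source terms \eqref{wave} belong to $\cQ_{k+1}$. Lemma \ref{lem:prod} gives $\norm Z_\sigma\lesssim R$, which bounds $u^{(k)}$. Modulo $\cQ_k$ we have $W_l=\p_iu_l^{(k-1)}$ and $h^{(k)}=-\dv u^{(k-1)}$. So Proposition \ref{prop:low} gives the bound for $h^{(k)}$.
\end{proof}

\section{Estimates of the interface $f$}

At the regularity $H^{s-1/2}$, the kinematic condition alone controls the interface.

\begin{prop}\label{prop:f}
We have $\Lambda_f\lesssim R$.
\end{prop}

\begin{proof}
Let $b=(\bar b,b_d)=u|_{\Gamma_f}$, so that $\p_tf+\bar b\cdot\nabla f=b_d$. Then $\norm b_{W^{1,\infty}}\lesssim1$, and $\norm b_{H^{s-1/2}}\le\cG(\cE_s)$ by Lemma \ref{lem:coord}. The Kato--Ponce commutator estimate \cite{KP} gives
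\[
\frac{\rd}{\rd t}\norm f_{H^{s-1/2}}\lesssim\norm{\nabla b}_{L^\infty}\norm f_{H^{s-1/2}}+(1+\norm{\nabla f}_{L^\infty})\norm b_{H^{s-1/2}}\lesssim\cG(\cE_s).\qedhere
\]
\end{proof}

\section{Full estimates of $(p,u)$}\label{sec:full}

\subsection{Recovery of spatial derivatives}

\begin{prop}\label{prop:full}
In Case A, $\cE_s\le C(K,R)$. In Case B, $\cE_k\lesssim R$.
\end{prop}

\begin{proof}
Let $a_j=\norm{(u^{(j)},h^{(j)})}_{s-j}$. Proposition \ref{prop:top} says that $a_k\lesssim R$. Fix $0\le j\le k-1$. For $|\alpha|\le k-1-j$, \eqref{hier} gives
\[
\p^\alpha\nabla h^{(j)}+m\,\p^\alpha u^{(j+1)}\in\cQ_{|\alpha|+j+1}.
\]
By (S2), (S3) and Proposition \ref{prop:low}, it follows that $\norm{h^{(j)}}_{s-j}\lesssim a_{j+1}+R$. By \eqref{hier}, \eqref{curl} and the same proposition,
\[
\norm{(\dv u^{(j)},\curl u^{(j)})}_{s-j-1}\lesssim a_{j+1}+R;
\]
for $j=0$ we use the bound on $\omega$. Since $u^{(j)}$ is continuous, Lemma \ref{lem:ell} applies.

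In Case A we obtain $a_j\le C(K,\Lambda_f)(a_{j+1}+R)$. Together with Proposition \ref{prop:f} and the bound on $S$, this proves the claim.

In Case B, $\nabla u^{(j)}\in\cL_{j+1}$ has weight $j$ with respect to $\cE_k$. We obtain
\[
a_j\lesssim a_{j+1}+R+\Lambda_f^\theta\cE_k^{1-\theta},\qquad\theta=1/(k-1).
\]
Hence $\cE_k\lesssim R+R^\theta\cE_k^{1-\theta}$, and Young's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:apriori}(1) and (2)]
In Case B we have shown that $\cE_k(t)\lesssim\cE_k(0)+\int_0^t\cE_k$ for $t\le1$. Gronwall's inequality, iterated over unit intervals, gives (2).

For (1), suppose that $\cE_s\le M$ and $|f|\le1-c_0/4$ on $[0,t_1]$, where $M\geq M_0$ and $t_1\le1$. By Sobolev embedding, $f$ and $U$ are bounded by $C(M,c_0)$ in $C^{1,\eps}$ on each region, for some $\eps>0$. The same is then true of $X(t,\cdot)$, and $\nabla X=I+O(t)$. The functions
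\[
f(t,\cdot)-f(0,\cdot),\qquad U(t,X(t,\cdot))-U(0,\cdot)
\]
are $O(t)$ in $L^\infty$ and $O(1)$ in $C^{1,\eps}$. By interpolation they are $O(t^{\eps/(1+\eps)})$ in $C^1$. All these constants depend only on $M$ and $c_0$.

So there is $\tau=\tau(M,c_0)>0$ such that, if $t_1\le\tau$, then $|f|\le1-c_0/2$ and $\cK\le K$ on $[0,t_1]$, with $K=K(M_0,c_0)$ independent of $M$. Decrease $\tau$ so that $\tau\cG(M)\le1$. Then $R\le\cG(M_0)+1$, and Proposition \ref{prop:full} gives $\cE_s\le C_1(M_0,c_0)$ on $[0,t_1]$. We may assume that $C_1\geq M_0$. Choose $M=2C_1$ and $T_0=\tau(M,c_0)$, and conclude by continuity in time.
\end{proof}

\subsection{One more acoustic derivative}

\begin{proof}[Proof of Corollary \ref{cor:WZZ}]
By Theorem \ref{thm:apriori}(1), $\cE_\kappa$ and $\cK$ are bounded for a short time. In this proof $C$ depends on $M_0$ and $c_0$. For $1\le j\le\kappa$ and $Q\in\cQ_{j+1}$, Lemma \ref{lem:prod} and (S3) give $\norm Q_{\kappa-j}\le C$. So \eqref{hier}, \eqref{curl} and Lemma \ref{lem:ell}(1) yield
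\[
\norm{(u^{(j)},h^{(j)})}_{\kappa+1-j}\le C\big(1+\norm{(u^{(j+1)},h^{(j+1)})}_{\kappa-j}\big).
\]
Thus $\cE_\kappa^\sharp\le C(1+I^{1/2})$, where $I=\int_\M\big(m|u^{(\kappa+1)}|^2+|h^{(\kappa+1)}|^2\big)\,\rd x$.

Let $Y_a$ stand for any component of $\nabla u^{(a)}$, $\nabla h^{(a)}$, $u^{(a+1)}$ or $h^{(a+1)}$. By induction on $j$, the remainders in \eqref{hier} are sums of terms $g(h,S)Y_{a_1}\cdots Y_{a_l}$ with $l\geq2$ and $\sum(a_i+1)=j+1$. For $j=\kappa+1$ we have $\sum a_i\le\kappa$, and so $\sum(a_i-1)_+\le\kappa-1$. Since $\norm{Y_a}_{\kappa-1-(a-1)_+}\le C\cE^\sharp_\kappa$, (S4) bounds these remainders in $L^2$ by a function of $\cE_\kappa^\sharp$. In the energy identity for $I$, the flux $\dv(h^{(\kappa+1)}u^{(\kappa+1)})$ integrates to zero by \eqref{compat}. Hence $I'\le C(M_0,c_0,I)$, which proves the first claim.

By \eqref{acc}, $\jump{\nabla_Np}=-\jump\rho\,u^{(1)}\cdot N$, and the material derivative of this quantity is bounded. So its absolute value stays at least $c_0/2$ for a short time. Then \eqref{acc} shows that $|u_d^{(1)}|\geq1/C$ and $\p_if=-u_i^{(1)}/u_d^{(1)}$ on $\Gamma_f$. By Lemma \ref{lem:coord}, the trace of $u^{(1)}$ is bounded in $H^{\kappa-1/2}$. Hence so is $\nabla f$.
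\end{proof}

\subsection{Failure at the half-integers}

\begin{proof}[Proof of Theorem \ref{thm:apriori}(3)]
For half-integer $s$, extension by zero is not bounded on $H_0^s$ of an interval \cite[Chapter 1, \S11]{LM}. So for any $\eps>0$ there are $w_n^0\in C_c^\infty(0,\frac14)$ with
\[
\norm{w_n^0}_{H^s(0,1)}\le\eps,\qquad\norm{w_n^0}_{H^s(\R)}\to\infty.
\]
Start from a state at rest with $f=0$, constant pressure, and constant entropies $S^+\neq S^-$. Let $c_*$ be its sound speed in $\Omega^-$, and put $z=x_d+1$. In $\Omega^-$ insert the simple wave with velocity $w_n(t,z)e_d$ and sound speed $c_*+\frac{\gamma-1}2w_n$, where
\[
\p_tw_n+\big(c_*+\tfrac{\gamma+1}2w_n\big)\p_zw_n=0,\qquad w_n(0,\cdot)=w_n^0.
\]
The data are $O(\eps)$ in $C^1$. For small $\eps$, the $w_n$ are smooth and uniformly bounded in $C^1$ on a common interval $[0,t_0]$, with $c_*t_0<\frac12$. They are supported in $[c_*t,c_*t+\frac14]$. We thus obtain piecewise smooth entropy waves with $\cE_s(0)$ bounded.

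Fix $t\in(0,t_0]$. The $H^s$ estimate for Burgers' equation, applied backward in time, and then the support property give
\[
\norm{w_n^0}_{H^s(\R)}\le C\norm{w_n(t)}_{H^s(\R)}\le C_t\norm{w_n(t)}_{H^s(0,1)}.
\]
Hence $\cE_s(t)\to\infty$ as $n\to\infty$.
\end{proof}

\section{Uniqueness and stability}\label{sec:stab}

We prove Theorem \ref{thm:stab}. After reflection, $\eta(t,\cdot)$ is a bi-Lipschitz map of $\M$ and $\eta-y$ is periodic. Put
\[
v=u\circ\eta=\p_t\eta,\qquad q=h\circ\eta,\qquad\Sigma=S\circ\eta,\qquad\mu=m(q,\Sigma),\qquad J=\det\nabla\eta.
\]
The function $\Sigma$ does not depend on $t$, and is Lipschitz on each of the four fixed regions. Let $\nabla^\eta$ and $\dv^\eta$ be the Eulerian operators written in the variable $y$. Then
\[
\p_tq+\dv^\eta v=0,\qquad\mu\,\p_tv+\nabla^\eta q=0.
\]
Write $\delta\varphi=\varphi-\varphi'$ and
\[
\mathsf e=|\delta q|+|\delta v|+|\nabla\delta\eta|+|\delta\Sigma|+|\nabla\delta\Sigma|,
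\]
so that $\norm{\mathsf e}_{L^2}\le C\cD$. The symbol $O(\cdot)$ denotes a bound almost everywhere, with a constant depending on $L$ and $T$.

\subsection{The pressure and the velocity}

The first derivatives of $v'$ and $q'$ are bounded, so
\begin{equation}\label{diff}
\p_t\delta q+\dv^\eta\delta v=O(\mathsf e),\qquad\mu\,\p_t\delta v+\nabla^\eta\delta q=O(\mathsf e).
\end{equation}
The field $\delta q\,\delta v$ is Lipschitz on $\M$, so $\int J\dv^\eta(\delta q\,\delta v)\,\rd y=0$. Since $\p_tJ$ and $\p_t\mu$ are bounded,
\begin{equation}\label{diffen}
\frac{\rd}{\rd t}\int J\big(|\delta q|^2+\mu|\delta v|^2\big)\,\rd y\le C\cD^2.
\end{equation}

\subsection{The vorticity}

We use differential forms in $y$, with $v\cdot\rd\eta=\sum_iv_i\,\rd\eta_i$ and $\rd v\wedge\rd\eta=\sum_i\rd v_i\wedge\rd\eta_i$. The pull-back of $\omega$ is the bounded form $\varpi=\rd v\wedge\rd\eta$, which equals $\rd(v\cdot\rd\eta)$ in distributions. The quantities $|\delta\varpi|$ and $|\delta(\omega\circ\eta)|$ bound each other up to $O(\mathsf e)$, and
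\begin{equation}\label{diffcurl}
\rd(\delta v\cdot\rd\eta)=\rd\delta v\wedge\rd\eta=\delta\varpi+O(\mathsf e).
\end{equation}
The momentum equation gives $\p_tv\cdot\rd\eta=-\mu^{-1}\rd q$. Hence $\p_t(v\cdot\rd\eta)=-\mu^{-1}\rd q+\frac12\rd|v|^2$. Taking the exterior derivative in each open region, we find
\[
\p_t\varpi=-\rd(\mu^{-1})\wedge\rd q=\gamma^{-1}\rd\Sigma\wedge(\p_tv\cdot\rd\eta).
\]
Both $\varpi$ and the right side are bounded functions, so this is an ordinary differential equation for almost every $y$. Subtract the equations for the two waves. The only term that is not $O(\mathsf e)$ contains $\p_t\delta v$, and we absorb it into the unknown:
\begin{equation}\label{beta}
\beta:=\delta\varpi-\gamma^{-1}\rd\Sigma\wedge(\delta v\cdot\rd\eta)\qquad\text{satisfies}\qquad\p_t\beta=O(\mathsf e).
\end{equation}

\subsection{The flow map}

Define $\beta_1=\dv^\eta\delta\eta+\delta q$ and $\beta_2=\rd\delta\eta\wedge\rd\eta$. By \eqref{diff} and \eqref{diffcurl},
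\begin{equation}\label{beta12}
\p_t\beta_1=O(\mathsf e),\qquad\p_t\beta_2=\beta+O(\mathsf e),\qquad\p_t\delta\eta=\delta v.
\end{equation}
The field $\xi=\delta\eta\circ\eta^{-1}$ is Lipschitz on all of $\M$, so
\[
\norm{\nabla\xi}^2_{L^2}=\norm{\dv\xi}_{L^2}^2+\tfrac12\norm{\curl\xi}_{L^2}^2.
\]
The pull-backs of $\dv\xi$ and $\curl\xi$ are $\beta_1-\delta q$ and $\beta_2$. Therefore $\cD^2$ is comparable to
\[
\int\Big(J\big(|\delta q|^2+\mu|\delta v|^2\big)+|\delta\eta|^2+|\beta|^2+|\beta_1|^2+|\beta_2|^2+|\delta\Sigma|^2+|\nabla\delta\Sigma|^2\Big)\rd y.
\]
By \eqref{diffen}, \eqref{beta} and \eqref{beta12}, the time derivative of this integral is at most $C\cD^2$. Gronwall's inequality proves the theorem. \qed

\section{Existence and nonexistence}\label{sec:exist}

\subsection{Prescribed analytic interfaces}

\begin{proof}[Proof of Theorem \ref{thm:exist}(1)]
Fix $p_*>0$, and let $i_*^\pm$ be the enthalpy $\gamma p/((\gamma-1)\rho)$ at pressure $p_*$ and entropy $S^\pm$. We seek potential flows $u=\nabla\phi^\pm$ with enthalpy $i_*^\pm-B$, where $B=\p_t\phi^\pm+\frac12|\nabla\phi^\pm|^2$. Such a flow solves \eqref{euler} if
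\begin{equation}\label{pot}
(\p_t+\nabla\phi^\pm\cdot\nabla)B=(\gamma-1)(i_*^\pm-B)\Delta\phi^\pm.
\end{equation}
On $\{x_d=f\}$ we prescribe the same Cauchy data $\phi^\pm=\zeta$ and $\p_d\phi^\pm=w$ for both signs. The conditions $\p_tf=u\cdot N$ and $B=0$ on this hypersurface become
\[
w=\frac{\p_tf+\nabla f\cdot\nabla\zeta}{1+|\nabla f|^2},\qquad\p_t\zeta=w\,\p_tf-\tfrac12|\nabla\zeta-w\nabla f|^2-\tfrac12w^2.
\]
The Cauchy--Kovalevskaya theorem gives an analytic solution with $\zeta(0,\cdot)=0$ for small $|t|$.

The principal part of \eqref{pot} is $D_t^2-c^2\Delta$, with $c^2=(\gamma-1)(i_*^\pm-B)$. Since $D_t$ is tangent to $\{x_d=f\}$, this hypersurface is noncharacteristic. A second application of the Cauchy--Kovalevskaya theorem gives $\phi^\pm$ in a two-sided space-time neighbourhood of the initial interface. On the interface the two flows have the same velocity and the same pressure $p_*$.

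For each sign, choose smooth data on $\M$ with entropy $S^\pm$ that agree with this flow near the initial interface and are constant and at rest near the walls. Solve the classical Cauchy problem. By finite speed of propagation, for short times the solution agrees with the analytic flow near $\Gamma_f$ and is at rest near the walls. Using the $\pm$ solution in $\Omega^\pm$ gives the required wave.

If $f=\p_tf=0$ at $t=0$, then $u=0$ on the initial interface. There $u_d^{(1)}=D_t^2f=\p_t^2f$, and the last claim follows from \eqref{acc}.
\end{proof}

\subsection{Generic nonexistence}

\begin{proof}[Proof of Theorem \ref{thm:exist}(2)]
Let $\mathcal X_n$ be the set of $\psi\in\mathcal X$ for which there is a Lipschitz entropy wave of size at most $n$ on $[0,1/n]$. It suffices to show that $\mathcal X_n$ is closed and has empty interior.

\emph{Step 1: closedness.} Take a convergent sequence in $\mathcal X_n$. Along a subsequence, the corresponding $u$, $h$, flows and inverse flows converge uniformly, and the first derivatives of $u,h$ converge weakly-$*$. The entropies converge almost everywhere, because $S_0$ is continuous off a null set. So we can pass to the limit in \eqref{sys}, and the limit lies in $\mathcal X_n$.

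\emph{Step 2: rescaling.} Suppose that $\mathcal X_n$ has an interior point. After changing $h_0$, we may assume that this point is $0$. Choose $x_0\in\Gamma_{f_0}$ with $\jump{S_0}(x_0)\neq0$. The one-sided limits $m^\pm$ of $m(h_0,S_0)$ at $x_0$ are different. Let $\Pi^\pm=\{x\in\R^d:\pm x\cdot N(x_0)>0\}$, and fix $\chi\in C_c^\infty(\Pi^+)$ with $\chi\geq0$ and $\chi\not\equiv0$. Set
\[
\psi_r(x)=\eps_r\,\chi\Big(\frac{x-x_0}r\Big),\qquad\eps_r=\mathrm e^{-1/r}.
\]
Then $\psi_r\to0$ in $\mathcal X$ as $r\to0$, so $\psi_r\in\mathcal X_n$ for small $r$.

Compare the waves launched by $\psi_r$ and by $0$. They have the same $\eta_0$, so we may label particles by their initial positions and take $\eta=X$. Only the pressures differ initially. Theorem \ref{thm:stab} therefore gives
\begin{equation}\label{small}
\norm{\mathsf e(t)}_{L^2}+\norm{\delta\varpi(t)}_{L^2}\le C_n\,\eps_r\,r^{d/2}\qquad(0\le t\le1/n).
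\end{equation}
The functions
\[
(H_r,V_r)(t,x)=\eps_r^{-1}(\delta q,\delta v)(rt,\,x_0+rx)
\]
are thus bounded in $L^\infty_tL^2_x$ on domains that exhaust $(0,\infty)\times\R^d$. Their initial value is $(\chi,0)$. Let $(H,V)\in L^\infty(0,\infty;L^2(\R^d))$ be a weak-$*$ limit along a subsequence.

Let $a=J(\nabla\eta)^{-1}$. By Piola's identity, \eqref{diff} can be written as
\[
\p_t(J\delta q)+\p_l(a_{li}\delta v_i)=O(\mathsf e),\qquad\p_t(J\mu\,\delta v_i)+\p_l(a_{li}\delta q)=O(\mathsf e),
\]
with summation over repeated indices. Rescale these equations and \eqref{diffcurl}. By \eqref{small}, their right sides become $O(r)$ in $L_t^\infty L_x^2$. The rescaled $\nabla\eta$ tends to $I$ locally uniformly. The rescaled $\mu$ tends boundedly and almost everywhere to $\bar m=m^+\mathbf 1_{\Pi^+}+m^-\mathbf 1_{\Pi^-}$. Hence, in the weak sense on $[0,\infty)\times\R^d$,
\[
\p_tH+\dv V=0,\qquad\bar m\,\p_tV+\nabla H=0,\qquad\curl V=0,\qquad(H,V)|_{t=0}=(\chi,0).
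\]

\emph{Step 3: contradiction.} The Laplace transforms $(\hat H,\hat V)=\int_0^\infty\mathrm e^{-t}(H,V)\,\rd t$ belong to $L^2(\R^d)$ and satisfy
\[
\hat H+\dv\hat V=\chi,\qquad\bar m\hat V+\nabla\hat H=0,\qquad\curl\hat V=0\qquad\text{in }\R^d.
\]
So both belong to $H^1(\R^d)$, and $\hat H\in H^2(\Pi^\pm)$. Take the tangential traces of the second equation on the hyperplane $\p\Pi^+$ from both sides. Since $m^+\neq m^-$, the tangential gradient of the trace of $\hat H$ vanishes. This trace is square integrable and $d\geq2$, so it is zero.

In $\Pi^-$ we have $\hat H-\Delta\hat H/m^-=0$ with zero boundary values. Thus $\hat H=0$ and $\hat V=0$ in $\Pi^-$. It follows that $\bar m\hat V=m^+\hat V$ everywhere, and therefore
\[
\hat H-\Delta\hat H/m^+=\chi\qquad\text{in }\R^d.
\]
The fundamental solution of this operator is strictly positive. So $\hat H>0$ everywhere, which contradicts $\hat H=0$ in $\Pi^-$.
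\end{proof}

\appendix

\section{Elliptic estimates}

\begin{lem}\label{lem:ell}
Let $V$ be a continuous, piecewise smooth vector field on $\M$, and let $B=(\dv V,\curl V)$.
\begin{enumerate}
\item Let $s>d/2+1$ and $r=l+\sigma\le s-1$, with $l\geq0$ an integer and $|\sigma|<\frac12$. Then
\[
\norm{\nabla V}_r\le C(K,\Lambda_f)\norm B_r.
\]
\item Let $s=k\geq2$ and $0\le l\le k-1$ be integers. If $B$ has weight $k-1-l$ with respect to $\Lambda\geq\Lambda_f$, then
\[
\norm{\nabla V}_l\lesssim\norm B_l+\Lambda_f^\theta\Lambda^{1-\theta},\qquad\theta=1/(k-1).
\]
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $l$. For $l=0$, the piecewise first derivatives of $V$ are distributional derivatives. The claim then follows from (S2) and Fourier series on $\M$.

Let $l\geq1$. Since $V$ is continuous, $\jump{\p_iV_j}=N_ib_j$ on $\Gamma_f$ for some vector $b$, and
\[
|N|^2b_j=\sum_iN_i\jump{\p_iV_j-\p_jV_i}+N_j\jump{\dv V}.
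\]
Thus $\jump{\p_iV}=\Theta_i(\nabla f)\jump B$ for a smooth matrix-valued function $\Theta_i$. Choose a cutoff $\chi(x_d)$, supported in $(-1,1)$ and equal to $1$ on $\Gamma_f$, with derivatives bounded in terms of $K$. With $\nu$ from Lemma \ref{lem:coord}, the function
\[
\mathbf 1_{\Omega^+}\,\chi\,\Theta_i(\nu)\,(B^+-EB^-)
\]
has the same jump as $\p_iV$ on $\Gamma_f$, and no other jump. Make the same construction at the reflected interface and at the two walls, where $\nu=0$. Let $Y_i$ be the sum of the four functions. Then $V'=\p_iV-Y_i$ is continuous and piecewise smooth, and
\[
B':=(\dv V',\curl V')=\p_iB-(\dv Y_i,\curl Y_i).
\]

In case (1), (S1), (S4) and Lemma \ref{lem:coord} give $\norm{Y_i}_r\le C(K,\Lambda_f)\norm B_r$. The induction hypothesis for $V'$ bounds $\norm{\nabla\p_iV}_{r-1}$, and (S3) gives the claim.

In case (2), $Y_i$ has weight $k-1-l$, so $B'$ has weight $k-l$. In the Leibniz expansion of the derivatives of $Y_i$, separate the terms in which $a\geq1$ derivatives fall on $\chi\Theta_i(\nu)$. Estimate this factor in $L^{\pi_a}$ and the other in $L^{\pi_{k-1-a}}$. We get
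\[
\norm{Y_i}_l\lesssim\norm B_l+\sum_{a=1}^l\Lambda_f^{a\theta}\Lambda^{1-a\theta}\lesssim\norm B_l+\Lambda_f^\theta\Lambda^{1-\theta}.
\]
The same bound holds for $\norm{B'}_{l-1}$, and the induction hypothesis for $V'$ again gives the claim.
\end{proof}

\section{A wave system with a discontinuous coefficient}

\begin{lem}\label{lem:acoustic}
Consider a piecewise smooth entropy wave on $[0,T]$, with $T\le1$ and $\cK\le K$. Let $Z=(\varphi,W)$ and $F=(F_0,F_1)$ be piecewise smooth. Suppose that $\varphi$ is continuous, that the distributional divergence of $W$ is a bounded function, and that
\[
mD_t\varphi-\dv W=F_0,\qquad D_tW-\nabla\varphi=F_1.
\]
Then, for $|\sigma|<\frac12$,
\[
\norm{Z(t)}_\sigma\lesssim\norm{Z(0)}_\sigma+\int_0^t\big(\norm F_\sigma+\norm{Z\dv u}_\sigma\big)\,\rd\tau.
\]
\end{lem}

\begin{proof}
Let $S_\eps$ solve $D_tS_\eps=0$, with a mollification of $S(0,\cdot)$ as initial value, and put $m_\eps=m(h,S_\eps)$. Then $m_\eps$ is Lipschitz on $[0,T]\times\M$ and tends to $m$ almost everywhere. It satisfies $m_\eps\approx1$ and $D_tm_\eps=(\gamma-1)m_\eps\dv u$. Consider
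\begin{equation}\label{reg}
m_\eps D_t\varphi^*=\dv W^*,\qquad D_tW^*=\nabla\varphi^*.
\end{equation}
This is a symmetric hyperbolic system with Lipschitz coefficients. It is well posed in $L^2$ and $H^1$ in both time directions, and its weak $L^2$ solutions obey the energy identity, also with source terms in $L^2$ \cite{Me}. Let $P_\eps(t,\tau)$ be its propagator.

The energy $\int(m_\eps|\varphi^*|^2+|W^*|^2)$ shows that $P_\eps$ is bounded on $L^2$, uniformly in $\eps$. For an $H^1$ solution, the pair
\[
(D_t\varphi^*,D_tW^*)=(m_\eps^{-1}\dv W^*,\nabla\varphi^*)
\]
solves \eqref{reg} with source terms of size $\lesssim|\nabla\varphi^*|+|\nabla W^*|$. Indeed, the commutators involve only $\nabla u$ and $D_tm_\eps$. Moreover $|D_t\curl W^*|\lesssim|\nabla W^*|$. These quantities control $\nabla\varphi^*$ and $\nabla W^*$ in $L^2(\M)$, so $P_\eps$ is uniformly bounded on $H^1(\M)$. By interpolation, it is uniformly bounded on $H^r(\M)$ for $0\le r\le1$.

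\emph{The case $\sigma\geq0$.} We have
\[
D_t\varphi-m_\eps^{-1}\dv W=F_0/m+(m^{-1}-m_\eps^{-1})\dv W,
\]
and the last term tends to zero in $L^2([0,T]\times\M)$. By Duhamel's formula,
\[
Z(t)=\lim_{\eps\to0}\Big(P_\eps(t,0)Z(0)+\int_0^tP_\eps(t,\tau)(F_0/m,F_1)\,\rd\tau\Big)\qquad\text{in }L^2.
\]
The claim follows from weak lower semicontinuity of the $H^\sigma$ norm and (S2).

\emph{The case $\sigma<0$.} Let $Z^*=(\varphi^*,W^*)$ solve \eqref{reg} with a smooth value $\Psi$ at time $t$. Then $\norm{Z^*(\tau)}_{H^{-\sigma}}\lesssim\norm\Psi_{H^{-\sigma}}$. Put $r_\eps=(m_\eps-m)D_t\varphi$, which tends to zero in $L^2$. The flux terms cancel on $\M$, and we obtain
\begin{align*}
\frac{\rd}{\rd\tau}\int\big(m_\eps\varphi\varphi^*+W\cdot W^*\big)\,\rd x
={}&\int\big(F_0+r_\eps+\gamma m_\eps\varphi\dv u\big)\varphi^*\,\rd x\\
&+\int\big(F_1+W\dv u\big)\cdot W^*\,\rd x.
\end{align*}
Integrate over $[0,t]$. Since $Z^*$ is bounded in $L^2$, dropping $r_\eps$ and replacing $m_\eps$ with $m$ produces errors that vanish as $\eps\to0$. Using (S2) to multiply by $m$, we find
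\[
\Big|\int(m\varphi,W)(t)\cdot\Psi\,\rd x\Big|\lesssim\norm\Psi_{H^{-\sigma}}\Big(\norm{Z(0)}_\sigma+\int_0^t\big(\norm F_\sigma+\norm{Z\dv u}_\sigma\big)\,\rd\tau\Big).
\]
Take the supremum over $\Psi$, and use (S2) once more to multiply by $1/m$.
\end{proof}

\end{document}
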